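\documentclass[twocolumn,pra]{revtex4}
\usepackage{amssymb,amsmath}
\usepackage{bm}
\newcommand{\bp}{\bm p}
\newcommand{\br}{\bm r}
\newcommand{\bk}{\bm k}
\newcommand{\bq}{\bm q}
\newcommand{\bn}{\bm n}
\newcommand{\bF}{\bm F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\Heff}{H_{\rm eff}}

\begin{document}

\title{Generating arbitrary magnetic lattices for cold atoms\\
to any order in the pulse period}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Pulsed gradient magnetic fields are known to synthesize certain magnetic lattices (MLs),
accurately to low order in the period $T$ of the pulse sequence. We show that nested
gradient pulses synthesize, for atoms of any spin, every combination of an SU(2) gauge
potential, a Zeeman lattice, and scalar and quadrupolar potentials with finitely many
Fourier components. For every $n$ we prove that a finite sequence of pulses of nonzero
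duration realizes such a Hamiltonian with an error $O(T^n)$, although the kinetic energy is
never reversed. As an application we give an explicit 15-step sequence whose effective
Hamiltonian has, at finite lattice depth, an exactly flat and isolated lowest band with unit
Chern number and ideal quantum geometry. The sequences of high order freeze this whole band
up to $O(T^n)$ in operator norm.
\end{abstract}

\maketitle

Synthetic gauge fields let neutral atoms occupy topological bands \cite{review}. They can be
induced by laser-assisted tunneling, by lattice shaking \cite{hauke}, or by the spin texture
of an optical flux lattice \cite{cooper}. For fractional quantum Hall physics one wants a
Chern band that is flat and also ideal, meaning that its Bloch functions are holomorphic in
the quasimomentum, as in the lowest Landau level \cite{ledwith}. Dark-state flux lattices
have recently been found whose lowest band is exactly flat and ideal in the adiabatic limit
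of infinitely strong atom-light coupling \cite{sommer,burba26}. At finite coupling the band
has a width, which careful tuning can make very small.

Gradient magnetic fields offer a route that is free of spontaneous emission. Pairs of
opposite gradient pulses produce a uniform spin-orbit coupling (SOC) \cite{xu,anderson}, and
modulated gradients have been used for this purpose in experiments \cite{luoexp,shteynas}.
Luo {\it et al.} \cite{luo} placed a bias field between the two pulses of a pair and obtained
a square magnetic lattice (ML) with a tunable period. Yu {\it et al.} \cite{yu} extended the
idea to a triangular ML with a Chern band, for which they report a gap-to-width ratio of 16.
These protocols are limited in two ways. First, the Zeeman lattice comes with a spatially
uniform SOC, and only a few lattices have been constructed. Second, the effective Hamiltonian
is a low-order approximation in the period $T$. The derivation in Ref.~\cite{luo} has an
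error $O(T^2)$ per cycle and neglects the motion of the atoms during the pulses. Corrections
for uniform SOC were analyzed in Ref.~\cite{goldman}, and the leading one was removed in
Ref.~\cite{burba24}. The usual way to go further needs evolution backward in time, since a
general product formula with positive time steps is at most of second order
\cite{sheng,beauchard}. No magnetic pulse reverses the kinetic energy.

Here we remove both limitations by nesting gradient pulses inside one another. We determine
all the Hamiltonians that gradient pulses can synthesize, and we prove that each of them can
be realized to any order in $T$. The class includes spatially periodic non-Abelian gauge
potentials, and with them an exactly flat ideal Chern band at finite depth. Alternating
gradient and radio-frequency (RF) pulses to write a spin pattern is a familiar tool of
magnetic resonance imaging \cite{pauly}. Higher-order sequences for spin systems are treated
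in Refs.~\cite{kim,chen}. Our problem differs in that the pulses must also reshape the
unbounded kinetic energy.

We first define the nested pulses and state the general result. We then construct the flat
band and its pulse sequence, and end with the experimental requirements. Complete proofs are
in the supplemental material.

We set $\hbar=2m=1$ and consider an atom of spin $F\ge1/2$ moving in $d\le3$ dimensions. In
the frame rotating with a strong static field along $z$, the Hamiltonian is
\begin{equation}
H(t)=p^2+\bm\Omega(t)\cdot\bF+[\bm g(t)\cdot\br]\,F_z .
\label{model}
\end{equation}
Here $\bm\Omega$ describes a uniform RF field and its detuning, and $\bm g$ is the gradient
of the Zeeman shift. A short gradient pulse gives $e^{i\bk\cdot\br F_z}$. Placed between two
uniform rotations, it gives a rotation about any fixed spin axis by an angle linear in $\br$.
We nest three such rotations,
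\begin{equation}
U=e^{i\vartheta_1\bm m_1\cdot\bF}\,e^{i\vartheta_2\bm m_2\cdot\bF}\,
e^{i\vartheta_3\bm m_3\cdot\bF},
\label{frame}
\end{equation}
where $\vartheta_i=\bk_i\cdot\br+\delta_i$ and the $\bm m_i$ are unit vectors. A {\it step}
applies $U^\dagger$, lets the atom evolve for a time $wT>0$ in a bias field
$\omega\,\bm m_3\cdot\bF$, and then applies $U$. For instantaneous pulses its propagator is
$e^{-iwTh}$, with
\begin{equation}
\begin{split}
h&=(\bp-\bm A)^2+\omega\,\bn_3\cdot\bF ,\\
\bm A&=\sum_{i=1}^3\bk_i\,(\bn_i\cdot\bF).
\end{split}
\label{step}
\end{equation}
The unit vector $\bn_i(\br)$ is $\bm m_i$ rotated by the factors to its left in
Eq.~(\ref{frame}). The steps of Ref.~\cite{luo} have a single nonzero $\bk_i$, so their
$\bm A$ is uniform. With nesting, $\bm A$ varies in space. The last impulse $\bk_3$ then sets
the strength of the modulation without changing its wave vectors. Each $\bm A$ is a pure
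gauge, but an average over several steps need not be.

The Hamiltonians we aim for are
\begin{equation}
\begin{split}
\Heff={}&p^2+\sum_\mu\{p_\mu,\bm a_\mu(\br)\cdot\bF\}+\bm b(\br)\cdot\bF\\
&+u(\br)+\sum_{a,b}Q_{ab}(\br)F_aF_b ,
\end{split}
\label{target}
\end{equation}
where $\bm a_\mu$, $\bm b$, $u$, and the symmetric traceless tensor $Q$ are real finite
Fourier sums. Their wave vectors need not be commensurate. The quadrupolar term vanishes for
$F=1/2$. The class contains the MLs of Refs.~\cite{luo,yu} and the plane-wave flux lattices
of Refs.~\cite{cooper,sommer} for two internal states. It is also complete at leading order.
Equation~(\ref{step}) extends to any number of nested factors, so any finite sequence of
nonoverlapping pulses whose product is the identity has an average Hamiltonian of the form
(\ref{target}). Our main result is the converse, to every order.

\medskip\noindent{\bf Theorem.} {\it Let $\Heff$ be of the form (\ref{target}) and let
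$n\ge1$. There is a finite sequence of steps, made of pulses of nonzero duration, with the
following properties. The pulse areas, the bias fields, and the fraction of the period taken
by each pulse and each interval do not depend on $T$. The exact propagator $\cU_T$ of
Eq.~(\ref{model}) over one period obeys
\begin{equation}
\big\|\big(e^{ic_0t}\cU_T^M-e^{-i\Heff t}\big)\psi\big\|
\le C\,t\,T^n\big\|(1+p^2)^{n+1}\psi\big\|
\label{bound}
\end{equation}
for all $\psi$, all $T>0$, and all times $t=MT$ with $M=1,2,\dots$. The real constants $c_0$
and $C$ depend only on the sequence.}
\medskip

Two facts lie behind the theorem. The first is that averages of the operators (\ref{step})
with positive weights reach every $\Heff$, up to a constant. The second is an identity that
writes the commutator of $p^2$ with any term of Eq.~(\ref{target}) as a sum of commutators
between a uniform SOC $p_\mu F_a$ and other terms of the same class. All of these terms are
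available with either sign. Every Trotter error can therefore be cancelled without reversing
$p^2$. The second-order barrier of Refs.~\cite{sheng,beauchard} concerns generic operators,
for which there is no such identity.

We now use the periodic gauge potential to make a flat band. Take $d=2$ and $F=1/2$, and
measure momenta in units of a freely chosen wave number $q$. For $j=0,1,2$, understood
modulo 3, define
\begin{gather*}
\bm e_j=\big(\cos\tfrac{2\pi j}{3},\sin\tfrac{2\pi j}{3}\big),\qquad
\bq_j=\hat{\bm z}\times\bm e_j,\\
\theta_j=\bq_j\cdot\br,\qquad \phi_j=\theta_{j+1}-\theta_j ,
\end{gather*}
and write $N(\theta)=F_x\cos\theta-F_y\sin\theta$. The operator
\begin{equation}
D=p_x+ip_y+2\alpha\sum_j e^{2\pi ij/3}N(\theta_j)
\label{D}
\end{equation}
is the off-diagonal block of the chiral model of twisted bilayer graphene \cite{sanjose,tkv},
with the atomic spin in place of the layer index. It is known that $D^\dagger D$ is a
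Schr\"odinger operator in an SU(2) field \cite{sanjose,naumis}. Explicitly,
\begin{equation}
\begin{split}
D^\dagger D={}&p^2+3\alpha^2+\sum_j\Big[4\alpha N(\theta_j)\,\bm e_j\cdot\bp
-\alpha^2\cos\phi_j\\
&+2\alpha N(\theta_j-\tfrac\pi2)+2\sqrt3\,\alpha^2F_z\sin\phi_j\Big],
\end{split}
\label{flat}
\end{equation}
which is of the form (\ref{target}).

The spectrum of this operator is known rigorously. Becker, Humbert, and Zworski, following
Refs.~\cite{tkv,watson}, proved that there is a value $\alpha_*\in(0.583,0.589)$ at which $D$
has exactly one zero mode at every quasimomentum, and that all other bands are separated from
zero by a uniform gap (Theorem~3 of Ref.~\cite{bhz1} and Theorem~2 of Ref.~\cite{bhz2}). The
zero modes form a band with Chern number of modulus one (Theorem~4 of Ref.~\cite{bhz2}).
Here quasimomentum refers to lattice translations combined with a spin rotation about $z$.
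The periodic part of a zero mode is annihilated by $D+k_x+ik_y$, which is holomorphic in
$k_x+ik_y$, so the band is ideal \cite{ledwith}. Since $D^\dagger D\ge0$, it is the lowest
band. No adiabatic limit is involved, as all coefficients in Eq.~(\ref{flat}) are of order
one in units of $\hbar^2q^2/2m$.

\begin{table}[b]
\caption{A sequence for the flat-band ML. The indices take the values $j=0,1,2$, $s=\pm1$,
and $\delta=0,\pi$. There are 3 steps of type I and 12 of type II, and the durations $wT$ add
up to $T$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
 & $W$ & $L$ & $w$ & $\beta$\\ \hline
I & $e^{i\theta_jF_z}$ & $e^{-12i\alpha\,\bm e_j\cdot\br F_x}$ & $\frac16$ & $2\alpha$\\[3pt]
II & $e^{i(2s\theta_j+\delta)F_z}e^{i\phi_jF_x}$ & $e^{-6i\alpha^2s\theta_jF_z}$ &
$\frac1{24}$ & $-\frac{\sqrt3}{2}\alpha^2$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} lists a sequence that synthesizes Eq.~(\ref{flat}). To keep it short, the
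bias field is replaced by a uniform rotation through the small angle $\beta T$. With $U=WL$,
each step is
\begin{equation}
W\,e^{-i\beta TF_y}\,L\,e^{-iwTp^2}L^\dagger\,W^\dagger .
\label{short}
\end{equation}
The type I steps produce the gauge potential and the in-plane Zeeman field. The type II steps
produce the scalar potential and the field along $z$. For instantaneous pulses the product of
the 15 steps equals $e^{-iTD^\dagger D}$ up to a phase and terms $O(T^2)$. Following it by
its mirror image in time, with $T/2$ for each half, reduces these terms to $O(T^3)$.

The theorem goes further. Let $P$ project onto the flat band at $\alpha=\alpha_*$ in the
infinite plane. For every $n$ there is a sequence of finite pulses for which
\begin{equation}
\big\|\big(e^{ic_0t}\cU_T^M-1\big)P\big\|\le C'\,t\,T^n .
\label{frozen}
\end{equation}
This one estimate bounds both the residual dispersion and the loss to other bands. It also
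gives a direct test: any wave packet prepared in the band, however sharply localized, returns
to itself at the end of each period for times $t\ll T^{-n}/C'$. Like the dark-state lattices,
our scheme is exact only in a limit, but the limit can be approached with any prescribed
power of $T$.

A spin-independent contact interaction commutes with all pulses and is simply added to
$\Heff$ at leading order \cite{yu}. In an ideal flat band it admits exact zero-energy
Laughlin states \cite{ledwith,sommer}. Equations~(\ref{bound}) and (\ref{frozen}), however,
are single-particle statements. For higher spin, Eq.~(\ref{D}) at $\alpha_*$ still gives an
exactly flat lowest band, as shown in the supplemental material, but we make no claim about
its gap.

Some practical points deserve comment. The protocol uses only the gradient of the field
component along a fixed axis, so the static field never has to change direction. For $\bm g$
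in the plane of a two-dimensional gas, the field
$(\bm g\cdot\br)\hat{\bm z}+z\bm g$ is free of divergence and curl, and its transverse part
vanishes in that plane. The largest impulse in Table~\ref{tab} is $12\alpha_*q\approx7q$.
Consider two states with opposite magnetic moments $\pm\mu_B/2$, such as the $m_F=1$ states
of the two hyperfine levels of $^{87}$Rb, and take $q=1\,\mu{\rm m}^{-1}$. The largest pulse
then has an area of about $8\,{\rm kG\,cm^{-1}\,\mu s}$. At the atom-chip gradient of
$3.4\,{\rm kG/cm}$ quoted in Ref.~\cite{luo} from Ref.~\cite{machluf}, the 84 gradient pulses
of one cycle take about $60\,\mu$s in total. The time scale of the band is
$2m/\hbar q^2\approx2.7$\,ms. These figures are estimates of scale, and we have not simulated
the dynamics.

The theorem takes Eq.~(\ref{model}) as given. It therefore assumes the rotating-wave
approximation, a linear Zeeman effect, and accurate pulses, whose amplitudes grow as $1/T$.
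For high orders, and for pulses of finite duration, it is an existence result. We do not
bound the number of pulses, their areas, or the constant $C$ as functions of $n$. Finding a
sequence amounts to solving finitely many polynomial equations.

To summarize, nested gradient pulses synthesize every Hamiltonian of the form (\ref{target})
to any order in the period, with the motion during the pulses fully included. They thereby
give cold atoms a purely magnetic route to an exactly flat ideal Chern band. Short sequences
of high order, and the heating of an interacting gas under them, remain open problems.

\onecolumngrid
\bigskip
\begin{center}
{\bf Supplementary material: generating arbitrary magnetic lattices for cold atoms to any
order in the pulse period}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{The effective Hamiltonians available at first order}

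Fix $\Heff$, and let $S=-S$ be a finite set that contains $0$ and all wave vectors of
$\Heff$. Call a step {\it allowed} if $\bk_1,\bk_2\in S$. The impulse $\bk_3$, the axes, the
phases, and $\omega$ are unrestricted. We may add any real constant $c$ to $h$, since this
only changes a global phase, and we count $c$ among the parameters of the step. For an
allowed step $f$ write $h_f=p^2+V_f$. Let $\cV$ be the real linear span of all the $V_f$.

\subsection{The terms generated by the steps}
\label{sec:span}

Equation~(\ref{step}) follows from applying
$e^{i\vartheta\bm m\cdot\bF}\bp\,e^{-i\vartheta\bm m\cdot\bF}=\bp-(\nabla\vartheta)\,\bm m\cdot\bF$
to each factor of $U$. It gives
\begin{equation}
V_f=-\sum_i\{\bk_i\cdot\bp,\ \bn_i\cdot\bF\}
+\sum_{i,j}\bk_i\cdot\bk_j\,(\bn_i\cdot\bF)(\bn_j\cdot\bF)+\omega\,\bn_3\cdot\bF+c .
\label{Vf}
\end{equation}
The $\bn_i$ do not depend on $\bk_3$. Hence $V_f$ is a polynomial in $\bk_3$ and $\omega$,
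and its wave vectors are $\nu_1\bk_1+\nu_2\bk_2$ with integers $|\nu_1|,|\nu_2|\le2$. In
particular, $\cV$ is finite dimensional.

Translating $h_f$ changes the phases $\delta_i$, and rotating it uniformly in spin space
changes the axes $\bm m_i$. So $\cV$ is invariant under both operations. It is therefore
closed under $V\mapsto\partial_\mu V\equiv i[p_\mu,V]$ and $V\mapsto i[F_a,V]$. Every
$V\in\cV$ splits into parts $V^{(l)}$ of spin rank $l=0,1,2$, which satisfy
\begin{equation}
\sum_a[F_a,[F_a,V^{(l)}]]=l(l+1)V^{(l)} .
\label{rank}
\end{equation}
The projections on these parts are polynomials in the double commutator, so each $V^{(l)}$
lies in $\cV$.

The scalar part of Eq.~(\ref{Vf}) is
$c+\frac13F(F+1)\sum_{i,j}(\bk_i\cdot\bk_j)(\bn_i\cdot\bn_j)$. The products
$\bn_1\cdot\bn_2=\bm m_1\cdot\bm m_2$ and $\bn_2\cdot\bn_3=\bm m_2\cdot\bm m_3$ are constant.
The product $\bn_1\cdot\bn_3$ involves only the rotation by $\vartheta_2$. Thus
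\begin{equation}
V_f^{(0)}=c_1+c_2\cos(\vartheta_2+\gamma)
\label{scalar}
\end{equation}
with constants $c_1,c_2,\gamma$ independent of $\delta_2$. It follows that {\it the scalar
part of any $V\in\cV$ has its wave vectors in $S$.}

We next show that {\it $\cV$ contains every potential term of Eq.~(\ref{target}), including
the SOC term, whose wave vectors lie in $S$.} Let $\bq\in S$ and
$\theta=\bq\cdot\br+\delta$. The step with $U=e^{i\theta F_z}e^{i\bk\cdot\br F_x}$ is allowed
for every $\bk$, with a trivial first factor. It has $\bm A=\bq F_z+\bk N(\theta)$, so
\begin{equation}
V_f=-2\,\bq\cdot\bp\,F_z+q^2F_z^2-\{\bk\cdot\bp,N\}+\bk\cdot\bq\,\{F_z,N\}+k^2N^2
+\omega N+c .
\end{equation}
Separate the powers of $\bk$ and $\omega$, and then the spin ranks. This shows that $N$ and
$\{\bk\cdot\bp,N\}$ lie in $\cV$, and so does $\{F_z,N\}$ if $\bq\neq0$. Combining each with
its image under a $\pi$ rotation about $x$ gives
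\[
F_x\cos\theta,\qquad \{\bk\cdot\bp,\cos\theta\}F_x,\qquad \{F_z,F_x\}\cos\theta .
\]
The phase $\delta$ is arbitrary, and vectors and symmetric traceless tensors are irreducible
under rotations. We therefore obtain all terms of rank 1 and 2 with wave vector $\bq$. For
$\bq=0$ the rank-2 terms come from $k^2N^2$ instead. Finally, for $\bq\neq0$ the step with
$U=e^{i\bq\cdot\br F_z}e^{i\theta F_x}e^{i\bq\cdot\br F_z}$ has
$\bn_1\cdot\bn_3=\cos\theta$, so its scalar part supplies $\cos\theta$. Constants are
supplied by $c$. In particular, $\Heff-p^2\in\cV$ and $p_\mu F_a\in\cV$.

\subsection{Positive durations are sufficient}
\label{sec:convex}

We show that {\it every element of $\cV$ is a finite convex combination of operators $V_f$.}
Suppose not. A proper convex subset of a finite-dimensional space lies in a half-space. So
there are a linear functional $\ell\neq0$ on $\cV$ and a number $B$ with $\ell(V_f)\le B$ for
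all allowed $f$. Since $c$ is arbitrary, $\ell$ vanishes on constants.

Given $f$, let $f'$ be the same step with $\delta_2$ replaced by $\delta_2+\pi$. Apply the 12
rotations of the tetrahedral group to the spin in both $f$ and $f'$. This group has no
invariant vector and no invariant symmetric traceless tensor, so the parts of rank 1 and 2
cancel in the sum of the 24 operators. By Eq.~(\ref{scalar}) their scalar parts add up to a
constant. The 24 values of $\ell$ thus sum to zero, which gives $\ell(V_f)\ge-23B$.

Hence $\ell(V_f)$ is a bounded polynomial in $(\bk_3,\omega)$, and it equals its value at
$\bk_3=0$, $\omega=0$. At that point the third factor of $U$ drops out of $h_f$. The
remaining two factors can be regarded as the second and third factors of an allowed step
whose first factor is trivial. Applying the same argument twice more removes them too. We
find $\ell(V_f)=\ell(c)=0$ for every $f$, which contradicts $\ell\ne0$.

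\section{The validity of the effective Hamiltonian to arbitrary order}

\subsection{Commutators with the kinetic energy}
\label{sec:comm}

Put $\cL_1=\cV$, and let $\cL_{j+1}$ be the real span of the operators $i[V,Y]$ with
$V\in\cV$ and $Y\in\cL_j$. These spaces are finite dimensional. The key property is
\begin{equation}
i[p^2,\cV]\subset\cL_2 .
\label{key}
\end{equation}
To prove it we start from $i[p^2,V]=\sum_\mu\{p_\mu,\partial_\mu V\}$ and treat each spin
rank separately.

Let $X$ have rank $l$. Because $\bF^2$ is a multiple of the identity, Eq.~(\ref{rank}) gives
\[
\sum_aF_a[F_a,X]=-\sum_a[F_a,X]F_a=\tfrac12l(l+1)X .
\]
Since $p_\mu$ commutes with $F_a$, it follows that
$\sum_a[p_\mu F_a,[F_a,X]]=\frac12l(l+1)\{p_\mu,X\}$. Taking $X=\partial_\mu V^{(l)}$, we get
for $l=1,2$
\begin{equation}
i[p^2,V^{(l)}]=-\frac{2}{l(l+1)}\sum_{\mu,a}
i\Big[p_\mu F_a,\ i[F_a,\partial_\mu V^{(l)}]\Big].
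\label{id1}
\end{equation}
For the scalar part $V^{(0)}=u(\br)$ we use instead
\begin{equation}
i[p^2,u]=\frac1{F(F+1)}\sum_{\mu,a}i\Big[p_\mu F_a,\ \{p_\mu,u\}F_a\Big].
\label{id0}
\end{equation}
By Sec.~\ref{sec:span}, both entries of each outer commutator lie in $\cV$. For
Eq.~(\ref{id0}) this uses the fact that $u$ has its wave vectors in $S$. This proves
Eq.~(\ref{key}). The Jacobi identity and induction then give
\begin{equation}
i[\cL_j,\cL_k]\subset\cL_{j+k},\qquad i[p^2,\cL_j]\subset\cL_{j+1}.
\label{graded}
\end{equation}

\subsection{Matching the expansion in the period}
\label{sec:match}

We now use two standard ideas from geometric control theory. One is to enlarge the set of
generators by taking limits. The other is that a dense reachable set with interior points
gives exact reachability \cite{krener}. Reference~\cite{beauchard} applies them to product
formulas. We include the argument in the form we need.

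Treat $T$ as a formal variable and discard all powers beyond $T^n$. By Eq.~(\ref{graded}),
\begin{equation}
\mathfrak g=\mathbb R\,Tp^2\oplus\mathfrak n,\qquad
\mathfrak n=T\cL_1\oplus T^2\cL_2\oplus\dots\oplus T^n\cL_n ,
\end{equation}
is a finite-dimensional nilpotent Lie algebra under $i[\cdot,\cdot]$. The truncated series
$e^{-iX}$ with $X\in\mathfrak g$ form a connected Lie group $G$, whose product is polynomial
in the coordinates $X$. Let $\tau(g)$ be the coefficient of $Tp^2$ in $X$. It is additive
under products and measures the elapsed time in units of $T$. Its kernel is the connected
group $G_0=e^{-i\mathfrak n}$. Let $\Sigma\subset G$ consist of all finite products of
factors $e^{-iwTh_f}$ with $w>0$ and $f$ allowed. We must show that
$g_*=e^{-iT\Heff}$ lies in $\Sigma$. Note that $\tau(g_*)=1$.

{\it (i) $\Sigma$ is dense in $\{\tau>0\}$.} The closure $\overline\Sigma$ is closed under
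products. By Sec.~\ref{sec:convex} and the Lie product formula in $G$, it contains
$e^{-iwT(p^2+V)}$ for all $V\in\cV$ and $w>0$. Putting $V=Y/w$ and letting $w\to0$ shows that
it contains $e^{-iTY}$ for all $Y\in\cV$. These elements include their own inverses, and
$T\cV$ generates $\mathfrak n$. Their finite products therefore fill $G_0$. Since also
$e^{-iwTp^2}\in\Sigma$ for $w>0$, the claim follows.

{\it (ii) $\Sigma$ contains an open set with $\tau<1$.} Choose finitely many allowed steps
whose $h_f$ span $\mathbb Rp^2\oplus\cV$. The operators $Th_f$ generate $\mathfrak g$. Every
element of $G$ is thus a value of one of the countably many polynomial maps
\begin{equation}
\varphi(w_1,\dots,w_r)=e^{-iw_1Th_{f_1}}\cdots e^{-iw_rTh_{f_r}},\qquad w\in\mathbb R^r ,
\end{equation}
formed from these steps. One of the maps must have an image of positive measure. By Sard's
theorem its differential is onto at some point. As $\varphi$ is polynomial, the differential
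is then onto on an open dense subset of $\mathbb R^r$. Let $E$ be the part of that subset on
which all $w_j>0$ and $\sum_jw_j<1$. Then $O=\varphi(E)$ is a nonempty open subset of
$\Sigma$ on which $\tau<1$.

{\it (iii) The target is reached exactly.} The set $O^{-1}g_*$ is open and lies in
$\{\tau>0\}$. By (i) it contains some $\sigma\in\Sigma$. Hence
\begin{equation}
g_*=\varphi(w^0)\,\sigma\qquad\text{for some }w^0\in E .
\label{exact}
\end{equation}
This is a finite sequence of steps with positive durations whose propagator agrees with
$e^{-iT\Heff}$ through order $T^n$. In addition, the differential of
$w\mapsto\varphi(w)\sigma$ is onto at $w^0$.

\subsection{Atomic motion during the pulses}
\label{sec:width}

Now give every gradient pulse and every uniform rotation in the sequence (\ref{exact}) the
duration $\eta T$. The pulse shapes are arbitrary but fixed, the pulses do not overlap, and
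the bias is on only during the free intervals. Let $\mathcal C(t)$ be the propagator of the
pulse fields alone. It returns to the identity at the end of each step. In the interaction
picture defined by $\mathcal C$, the Hamiltonian during a free interval is $h_f$ without its
constant. During a pulse it is $\mathcal C^\dagger p^2\mathcal C$, and there are two cases.

During a uniform rotation, $\mathcal C^\dagger p^2\mathcal C=Wp^2W^\dagger$, where $W$ is the
product of the first few factors of $U$. This is constant in time and is the $h_f$ of an
allowed step.

During a gradient pulse for the $i$th factor,
\begin{equation}
\mathcal C^\dagger p^2\mathcal C=W\big[\bp-\lambda(t)\,\bk_i\,\bm m_i\cdot\bF\big]^2W^\dagger ,
\label{ramp}
\end{equation}
where $W$ is the product of the first $i-1$ factors and $\lambda(t)$ runs between $0$ and
$1$. At each instant this is the $h_f$ of an allowed step, because the last impulse of a step
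is unrestricted. The operators (\ref{ramp}) at different times commute. The pulse therefore
contributes exactly $e^{-i\eta T\bar h}$, where the time average $\bar h\in p^2+\cV$ is
independent of $\eta$ and $T$.

Up to a global phase $e^{-ic_0T}$ that accounts for the added constants, the exact propagator
$\cU_T$ is thus a finite product of exponentials of operators in $p^2+\cV$. Its truncated
series is an element $\Phi(w,\eta)\in G$. It depends polynomially on $w$ and $\eta$, and
$\Phi(w,0)=\varphi(w)\sigma$. The implicit function theorem applies at $(w^0,0)$. For every
sufficiently small $\eta>0$ it gives positive durations $w(\eta)$ with
$\Phi(w(\eta),\eta)=g_*$. Since $\tau(g_*)=1$, the pulses and intervals add up to exactly
$T$. Fix one such $\eta$. It does not depend on $T$.

\subsection{The error bound}
\label{sec:error}

Write $\|\psi\|_j=\|(1+p^2)^j\psi\|$. Each $h\in p^2+\cV$ is $p^2$ plus a symmetric
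first-order operator whose coefficients are bounded together with all their derivatives. So
$h$ is self-adjoint on the domain of $p^2$. By the standard elliptic estimates,
$\|(h+\Lambda)^j\psi\|$ is equivalent to $\|\psi\|_j$ for a large enough constant $\Lambda$.
Consequently
\begin{equation}
\|h\psi\|_j\le C_j\|\psi\|_{j+1},\qquad
\|e^{-ith}\psi\|_j\le C_j\|\psi\|_j\quad\text{for all real }t .
\label{sob}
\end{equation}

Let $\tilde\cU_T=e^{ic_0T}\cU_T$ be the product of exponentials from Sec.~\ref{sec:width},
and let $\|\psi\|_{n+1}<\infty$. The function $T\mapsto(\tilde\cU_T-e^{-iT\Heff})\psi$ is
$n+1$ times continuously differentiable. Its derivatives of order $0$ to $n$ vanish at $T=0$,
because the two truncated series are the same element of $G$. Its derivative of order $n+1$
is a finite sum of products of exponentials with $n+1$ factors $h$ inserted. By
Eq.~(\ref{sob}) it is bounded by a constant times $\|\psi\|_{n+1}$, uniformly in $T$.
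Taylor's theorem gives
\begin{equation}
\|(\tilde\cU_T-e^{-iT\Heff})\psi\|\le C''\,T^{n+1}\|\psi\|_{n+1}.
\end{equation}
We insert this in the identity
\[
\tilde\cU_T^M-e^{-iMT\Heff}=\sum_{j=0}^{M-1}\tilde\cU_T^{M-1-j}
\big(\tilde\cU_T-e^{-iT\Heff}\big)e^{-ijT\Heff}.
\]
Using the unitarity of $\tilde\cU_T$ and Eq.~(\ref{sob}) for $\Heff$, we obtain
Eq.~(\ref{bound}). This completes the proof of the theorem.

\section{The flat-band magnetic lattice}

\subsection{The Hamiltonian}

Let $F=1/2$ and $N_j=N(\theta_j)$. The matrix $2N_j$ has the off-diagonal entries
$e^{\pm i\theta_j}$. The upper right entry of $D$ is therefore
$\alpha\sum_je^{2\pi ij/3}e^{i\bq_j\cdot\br}$, and the lower left entry is the same function
at $-\br$. The diagonal entries are $-2i\partial_{\bar z}$ with $z=x+iy$. This is the
normalization of Ref.~\cite{tkv}, in which $\alpha_*\approx0.586$.

Write $D=\Pi_x+i\Pi_y$ with $\bm\Pi=\bp-\bm A$ and $\bm A=-2\alpha\sum_j\bm e_jN_j$. Then
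\begin{equation}
D^\dagger D=(\bp-\bm A)^2-(\partial_xA_y-\partial_yA_x)+i[A_x,A_y].
\end{equation}
We have $\bm e_j\cdot\bq_j=0$, $\bm e_j\cdot\bm e_{j+1}=-\frac12$, and
$(\bm e_j\times\bm e_{j+1})_z=\frac{\sqrt3}2$. The spin matrices satisfy
\[
N_j^2=\tfrac14,\qquad \{N_j,N_{j+1}\}=\tfrac12\cos\phi_j,\qquad
[N_j,N_{j+1}]=-iF_z\sin\phi_j,\qquad dN/d\theta=-N(\theta-\tfrac\pi2).
\]
It follows that
\begin{align*}
-\sum_\mu\{p_\mu,A_\mu\}&=4\alpha\sum_jN_j\,\bm e_j\cdot\bp, &
\bm A^2&=3\alpha^2-\alpha^2\sum_j\cos\phi_j,\\
-(\partial_xA_y-\partial_yA_x)&=2\alpha\sum_jN(\theta_j-\tfrac\pi2), &
i[A_x,A_y]&=2\sqrt3\,\alpha^2F_z\sum_j\sin\phi_j .
\end{align*}
Adding these terms to $p^2$ gives Eq.~(\ref{flat}).

At $\alpha=\alpha_*$, a state $\psi$ in the flat band obeys $D^\dagger D\psi=0$. The
equivalence of norms in Sec.~\ref{sec:error} then bounds $\|\psi\|_{n+1}$ by a constant times
$\|\psi\|$. Equation~(\ref{frozen}) follows from Eq.~(\ref{bound}) with
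$\Heff=D^\dagger D$.

For general $F$, represent the spin as the symmetric part of $2F$ spins $1/2$. By the product
rule, the symmetrized tensor product of $2F$ zero modes of the spin-$1/2$ operator, taken at
the same point $\br$, is a zero mode of Eq.~(\ref{D}). It is not identically zero, because
its factors are nonzero and real analytic. Its quasimomentum is the sum of those of the
factors and so takes every value. Thus $D^\dagger D$, which is again of the form
(\ref{target}), has a flat band at zero energy. Products of zero modes were used in the same
way for twisted trilayer graphene in Ref.~\cite{popov}.

\subsection{The pulse sequence}

The step (\ref{short}) equals $e^{-i\beta TWF_yW^\dagger}e^{-iwT(\bp-\bm A)^2}$, where $\bm A$
now denotes the potential in Eq.~(\ref{step}) for $U=WL$. The first-order Hamiltonian is the
sum of $w(\bp-\bm A)^2+\beta WF_yW^\dagger$ over the 15 steps. For $F=1/2$,
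$\bm A^2=\frac14\sum_{i,i'}(\bk_i\cdot\bk_{i'})(\bn_i\cdot\bn_{i'})$.

A type I step has $\bm A=\bq_jF_z-12\alpha\,\bm e_jN_j$, so $\bm A^2$ is constant. It also
has $WF_yW^\dagger=N(\theta_j-\frac\pi2)$. Up to a constant it contributes
\begin{equation}
\tfrac16p^2-\tfrac13\,\bq_j\cdot\bp\,F_z+4\alpha N_j\,\bm e_j\cdot\bp
+2\alpha N(\theta_j-\tfrac\pi2).
\label{typeI}
\end{equation}
The second term cancels in the sum over $j$, since $\sum_j\bq_j=0$.

A type II step has $\bk_1=2s\bq_j$, $\bk_2=\bq_{j+1}-\bq_j$, and
$\bk_3=-6\alpha^2s\bq_j$. With $\chi=2s\theta_j+\delta$,
\begin{align*}
\bm A&=\bk_1F_z+\bk_2N(\chi)+\bk_3\big[F_z\cos\phi_j+N(\chi-\tfrac\pi2)\sin\phi_j\big],\\
WF_yW^\dagger&=N(\chi-\tfrac\pi2)\cos\phi_j-F_z\sin\phi_j .
\end{align*}
All terms containing $N$ cancel between $\delta=0$ and $\delta=\pi$. The remaining terms of
$\bm A$ cancel between $s=1$ and $s=-1$. Up to a constant,
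$\bm A^2=\frac12\bk_1\cdot\bk_3\cos\phi_j=-6\alpha^2\cos\phi_j$. The four steps with a given
$j$ therefore contribute
\begin{equation}
\tfrac16p^2-\alpha^2\cos\phi_j+2\sqrt3\,\alpha^2F_z\sin\phi_j .
\label{typeII}
\end{equation}
Summing Eqs.~(\ref{typeI}) and (\ref{typeII}) over $j$ gives Eq.~(\ref{flat}) up to a
constant, for every real $\alpha$.

\end{document}
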